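\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathcal K}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title[The invariably generating graph: an elementary proof]{An elementary proof of the diameter bound for the invariably generating graph of the alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni proved that the invariably generating graph of an alternating or symmetric group, with its isolated vertices deleted, is connected of diameter at most $6$. His proof depends on the Classification of Finite Simple Groups. We give a short proof that avoids the Classification and can be checked by hand in every degree. Its main tool is a theorem of Jordan from 1871.
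\end{abstract}

\maketitle

\section{Introduction}

Conjugacy classes $C_1,\ldots,C_t$ of a finite group $G$ \textit{invariably generate} $G$ if every choice of one element from each of them generates $G$. The notion is due to Dixon \cite{Dix}, who was led to it by the problem of computing Galois groups.

\subsection{The invariably generating graph}
Let $\Lambda(G)$ be the graph on the nontrivial conjugacy classes of $G$ whose edges are the pairs that invariably generate $G$. Let $\Xi(G)$ be the subgraph induced on the non-isolated vertices. Both graphs were introduced by Garzoni, whose main result \cite[Theorem 1.3]{Gar} is the following.

\begin{theorem}
\label{main}
Let $G$ be $A_n$ or $S_n$, where $n\geq 5$ and $G\neq S_6$. Then $\Xi(G)$ is nonempty and connected, and its diameter is at most $6$.
\end{theorem}

The proof in \cite{Gar} uses the lists of the primitive groups that contain a cycle \cite{Jon} or an element with at most four cycles \cite{GMPS}. Both lists depend on the Classification of Finite Simple Groups. The groups on them must then be excluded, the split classes of $A_n$ need separate attention, and a number of small degrees are left to inspection.

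We give a proof that needs none of this. It uses Jordan's theorem on the multiple transitivity of a primitive group containing a cycle (Theorem \ref{jordan}). For the two groups $S_8$ and $S_{10}$ it also uses the classical list of the primitive groups of these degrees.

Call a cycle type \textit{good} if every transitive subgroup of $S_n$ with an element of that type contains $A_n$. The difficult cases of Theorem \ref{main} are $S_n$ with $n$ even and $A_n$ with $n$ odd. In both, every good class is adjacent to a class of $n$-cycles. So it is enough to join one end of each edge to a good class, and this is a question about sums of cycle lengths. For $S_n$ we answer it using the least prime that does not divide $n$; one further class is needed when $4\mid n$. For $A_n$ we only have to look at sums up to $10$.

\subsection{Some context}
Every finite simple group is invariably generated by two elements \cite{GM,KLS}. Its ordinary generating graph is connected of diameter at most $2$ \cite{BGK}. For general finite groups, however, $\Xi(G)$ can have arbitrarily many components \cite{Gar2}. The bound in Theorem \ref{main} is attained by $S_8$ \cite[Lemma 3.7]{Gar}.

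Several ingredients of our proof are not new. We take from \cite{Gar} the language of partial sums, the plan of joining one end of each edge to a class with few cycles, and the use of $(2^2,n-4)$ and of partial sums close to $n/2$. Theorem \ref{easy} and the treatment of $S_8$ are also essentially Garzoni's. Bubboloni and Praeger \cite[Section 6]{BP}, in their work on normal coverings, applied the multiple transitivity theorem to types with three cycles built from the least prime not dividing $n$. The analysis of blocks in Lemma \ref{good} is standard; compare \cite[Lemmas 2.1 and 2.2]{Gar}. Our contribution is the reduction to good types and the arguments for Theorems \ref{even} and \ref{odd}.

\section{Notation and preliminary results}

\subsection{Notation}
Throughout, $n\geq 5$ and $G\in\{A_n,S_n\}$. Cycle types are written as partitions of $n$, with the parts in any order and with exponents for repeated parts. \textit{Pairs} and \textit{triples} are partitions with two and three parts. A partition is \textit{even} or \textit{odd} according to the sign of the corresponding permutations. It \textit{belongs to} a subgroup $H\leq S_n$ if $H$ has an element of that type.

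A \textit{partial sum} of $\lambda$ is an integer $i$ with $0<i<n$ that is the sum of some parts of $\lambda$. The set $\Sigma(\lambda)$ of partial sums is invariant under $i\mapsto n-i$. We say that $\lambda$ \textit{refines} $\nu$ if $\nu$ is obtained by merging parts of $\lambda$; then $\Sigma(\nu)\subseteq\Sigma(\lambda)$. If $n=2h$, then $\lambda$ belongs to $S_h\wr S_2$ if and only if $h\in\Sigma(\lambda)$ or all parts of $\lambda$ are even.

We refer to vertices by their cycle types. A type may correspond to two classes of $A_n$. When we introduce such a type as an auxiliary vertex, we fix either one of them; Lemma \ref{edges} is insensitive to the choice.

\subsection{Overgroups of certain elements}
The next theorem is due to Jordan \cite{Jor}, although it is often attributed to Marggraff, as in \cite[Theorem 13.8]{Wie}. See \cite{LT} for a short elementary proof and \cite[Section 3]{Jon} for its history.

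\begin{theorem}
\label{jordan}
A primitive group of degree $n$ that contains a cycle of length $c$, where $1<c<n$, is $(n-c+1)$-transitive.
\end{theorem}

\begin{lemma}
\label{good}
\begin{enumerate}
\item A pair $(a,c)$ with $a,c\geq 2$ and $\gcd(a,c)=1$ is good.
\item Let $(a,b,c)$ be a triple with $c\geq 2$, $ab>1$ and $\gcd(ab,c)=1$, and put $e=(a+b)/\gcd(a,b)$. If it belongs to a transitive group $H$ not containing $A_n$, then $H$ has blocks whose size is $a+c$, or $b+c$, or a multiple of $e$. In particular, the triple is good if none of $a+c$, $b+c$, $e$ divides $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be transitive, not containing $A_n$, and let $z\in H$ have one of these types. Let $C$ be the support of its cycle of length $c$. Some power $\sigma$ of $z$ is a $c$-cycle on $C$, while $\tau=z^c$ is nontrivial and has support $S$ disjoint from $C$.

Suppose that $H$ is primitive, and let $t$ be a transposition exchanging a point of $S$ with a point of $C$. By Theorem \ref{jordan}, some $g\in H$ agrees with $t$ on $S$. Then $\tau^{-1}\tau^g=\tau^{-1}\tau^t$ is a $3$-cycle in $H$. Since $n-c\geq 2$, the group $H$ is $3$-transitive, so it contains every $3$-cycle. This is a contradiction.

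Hence $H$ has a system of blocks of size $m$ with $1<m<n$. Suppose that some block meets both $C$ and its complement. This block is fixed by $\sigma$, so it contains $C$, and therefore it is fixed by $z$. Thus it is a union of cycles of $z$. This is impossible in (1), and gives $m\in\{a+c,b+c\}$ in (2).

Otherwise $C$ is a union of blocks. Then $m\mid c$, so $m\nmid a$, and the cycle of length $a$ is not a union of blocks. This is again impossible in (1). In (2), some block meets both remaining cycles. If this block has $k$ images under $\langle z\rangle$, then each of them contains $a/k$ points of one cycle and $b/k$ points of the other. So $k\mid\gcd(a,b)$, and $m=(a+b)/k$ is a multiple of $e$.
\end{proof}

When applying (2) we always write $c$ last. If $c$ is coprime to $n$, then $e\nmid n$ automatically, because $e>1$ and $e\mid n-c$.

\subsection{Edges and distances}

\begin{lemma}
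\label{edges}
Consider two classes of $G$, of types $\lambda$ and $\mu$.
\begin{enumerate}
\item If they are adjacent, then $\Sigma(\lambda)\cap\Sigma(\mu)=\emptyset$.
\item Suppose that $\lambda$ is good and $\Sigma(\lambda)\cap\Sigma(\mu)=\emptyset$. If $G=S_n$, suppose also that $\lambda$ or $\mu$ is odd. Then the classes are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is transitive on the subsets of any given size. So the classes have representatives generating an intransitive group if and only if $\lambda$ and $\mu$ have a common partial sum. Both assertions follow.
\end{proof}

We use Lemma \ref{edges} without further reference. A set $\K$ of vertices \textit{reaches} an edge if some end of the edge is adjacent to a member of $\K$.

\begin{lemma}
\label{diam}
Let $\K$ be a nonempty set of vertices of $\Xi(G)$ at pairwise distance at most $d$. If $\K$ reaches every edge, then $\Xi(G)$ is connected of diameter at most $d+4$.
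\end{lemma}

\begin{proof}
Every vertex lies on an edge, so it is within distance $2$ of $\K$.
\end{proof}

\subsection{Small degrees}

\begin{lemma}
\label{A5A6}
Theorem \ref{main} holds for $A_5$ and $A_6$.
\end{lemma}

\begin{proof}
An element of order other than $5$ fixes a point in the case of $A_5$, and preserves a partition into two sets of size $3$ in the case of $A_6$. The groups are transitive on these objects, so every edge has an end consisting of $5$-cycles.

A $5$-cycle and a $3$-cycle generate a subgroup of index at most $4$ in $A_5$, hence the whole group. A $5$-cycle and an element of type $(2,4)$ generate a transitive subgroup of $A_6$ of order divisible by $60$. If it were proper, it would have index $6$ and be isomorphic to $A_5$, which has no element of order $4$. Now apply Lemma \ref{diam} with $\K=\{(1^2,3)\}$ and $\K=\{(2,4)\}$, respectively.
\end{proof}

\section{Proofs}

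From now on $n\neq 6$, and $p$ denotes the least prime not dividing $n$. We have $p<n/2$. This is clear for odd $n$; for $n=2h\geq 8$, the odd one of $h-1$ and $h-2$ exceeds $1$ and is coprime to $n$. Hence $(p,n-p)$ is good.

\subsection{Symmetric groups of odd degree and alternating groups of even degree}

\begin{theorem}
\label{easy}
Let $G=S_n$ with $n\geq 5$ odd, or $G=A_n$ with $n\geq 8$ even. Then $\Xi(G)$ is nonempty and connected, of diameter at most $4$.
\end{theorem}

\begin{proof}
Pairs are odd in the first case and even in the second. So $(p,n-p)$ is adjacent to every class without the partial sum $p$. These classes include $(1,n-1)$ and at least one end of every edge. Apply Lemma \ref{diam} with $\K=\{(p,n-p)\}$.
\end{proof}

\subsection{Symmetric groups of even degree}
Let $G=S_n$ with $n=2h$. A partition is now odd exactly when it has an odd number of parts. Every edge has an odd end, and $(n)$ is adjacent to every good class.

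The triples
\begin{equation}
\label{split}
(a,\,p-a,\,n-p),\qquad 0<a<p,
\end{equation}
are good by Lemma \ref{good}. Indeed, $p\geq 3$; every prime below $p$ divides $n$, and so does not divide $n-p$; and $n-p$ is coprime to $n$ and exceeds $h$.

\begin{theorem}
\label{even}
Theorem \ref{main} holds for $S_n$ when $n\geq 14$ is even.
\end{theorem}

\begin{proof}
We first choose an integer $u$ coprime to $n$, with $p<u<n-p$, and examine the triples
\[
\alpha=(u,\,n-u-p,\,p),\qquad \beta=(u-p,\,n-u,\,p).
\]
Note that $u>p$ holds whenever $u>1$ is coprime to $pn$.

(a) \textit{$h$ is odd and $p\geq 5$.} As $p$ does not divide $(h^2-4)-(h^2-16)=12$, we can choose $u\in\{h-2,h-4\}$ with $p\nmid u(n-u)$. The numbers $u+p$, $n-u$ and $n-u+p$ lie strictly between $h$ and $n$, and $u\nmid n$. So $\alpha$ and $\beta$ are good by Lemma \ref{good}.

(b) \textit{$h$ is odd and $p=3$.} Take $u=9$. After reordering, $\alpha=(3,9,n-12)$ and $\beta=(3,6,n-9)$. Both are good by Lemma \ref{good}, since none of $3$, $4$, $n-3$, $n-6$, $n-9$ divides $n$.

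(c) \textit{$h$ is even.} Take $u=h-p$, which is coprime to $pn$. We have $u>1$, since $p=h-1$ would give $\varphi(n)=4$ and hence $n\leq 12$. Lemma \ref{good} shows that $\beta=(h-2p,h+p,p)$ is good. It also shows that a transitive group with an element of type $\alpha=(h-p,h,p)$ either contains $A_n$ or has blocks of size $h$. Therefore
\begin{equation}
\label{alpha}
\begin{gathered}
\text{$\alpha$ is adjacent to every $\nu$ that does not belong to $S_h\wr S_2$}\\
\text{and satisfies $\Sigma(\nu)\cap\Sigma(\alpha)=\emptyset$.}
\end{gathered}
\end{equation}

Let $\K$ consist of the pairs $(p,n-p)$ and $(u,n-u)$, the triples \eqref{split}, and $\alpha$ and $\beta$. All of these are good, apart from $\alpha$ in case (c).

We claim that $\K$ reaches every edge $\{\lambda,\mu\}$. Say $\lambda$ is odd. We may assume that $p,u\in\Sigma(\lambda)$, for otherwise $\lambda$ is adjacent to one of the two pairs. If $p$ is a sum of two or more parts of $\lambda$, then $\lambda$ refines a triple \eqref{split}. If not, then $p$ is a part of $\lambda$. A collection of parts with sum $u$ either omits this part or includes it, and accordingly $\lambda$ refines $\alpha$ or $\beta$. So $\lambda$ always refines a triple in $\K$, and this triple has no partial sum in common with $\mu$. If the triple is good, it is adjacent to $\mu$. If it is $\alpha$ in case (c), then $\lambda$ belongs to $S_h\wr S_2$, so $\mu$ does not, and \eqref{alpha} applies. This proves the claim.

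By Lemma \ref{diam}, it remains to find a common neighbour for any two members of $\K$. For two good members we take $(n)$. This leaves $\alpha$ in case (c). There $p<h-1$, so no triple in $\K$ has the partial sum $h-1$. Hence the good pair $(h-1,h+1)$ is adjacent to all these triples, including $\alpha$. Finally, $(1^2,n-2)$ is adjacent to both pairs in $\K$, and to $\alpha$ by \eqref{alpha}.
\end{proof}

For the remaining even degrees we use the following classical facts (see the list in \cite{Sim}). Up to conjugacy, a primitive group of degree $8$ not containing $A_8$ lies in $\AGL_3(2)$ or $\PGL_2(7)$, and one of degree $10$ not containing $A_{10}$ lies in $\PGaL_2(9)$. They give two edges:
\begin{itemize}
\item $(1,7)$ is adjacent to $(2^2,4)$ in $\Xi(S_8)$. Any two representatives generate a $2$-transitive group, and $(2^2,4)$ belongs to neither of the groups above: it is odd, whereas $\AGL_3(2)\leq A_8$, and its square is nontrivial and fixes four points.
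\item $(1,9)$ is adjacent to $(10)$ in $\Xi(S_{10})$. Any two representatives generate a $2$-transitive group, and $\PGaL_2(9)$ has no element of order $9$.
\end{itemize}

\begin{lemma}
\label{small}
Theorem \ref{main} holds for $S_8$, $S_{10}$ and $S_{12}$.
\end{lemma}

\begin{proof}
Here $p=3,3,5$, respectively. For $n=8$, let $\K=\{(8),(1^2,6),(2^2,4)\}$. These are the odd partitions without the partial sum $3$, and all are adjacent to $(3,5)$. For $n=10$ and $n=12$, let $\K$ consist of the good pairs and triples, together with $(1,9)$ if $n=10$. All of these are adjacent to $(n)$.

By Lemma \ref{diam}, it suffices to show that $\K$ reaches every edge $\{\lambda,\mu\}$. Say $\lambda$ is odd. We are done if some end is odd and lacks the partial sum $p$, since that end lies in $\K$ or is adjacent to $(p,n-p)\in\K$. So we may assume that $p\in\Sigma(\lambda)$, that $p\notin\Sigma(\mu)$, and that $\mu$ is even. In particular, $\lambda$ has at least three parts.

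\textit{Degree $8$.} The partition $\mu$ is one of $(1,7)$, $(2,6)$, $(4^2)$, $(2^4)$. The first is adjacent to $(2^2,4)$. The others belong to both $S_4\wr S_2$ and $S_2\wr S_4$, so $\lambda$ belongs to neither. Thus $4\notin\Sigma(\lambda)$ and $\lambda\neq(2,3^2)$. This leaves $\lambda=(1,2,5)$, which is good and hence adjacent to $(8)$.

\textit{Degree $10$.} The partition $\lambda$ refines one of $(1,2,7)$, $(1,3,6)$, $(2,3,5)$, $(3^2,4)$, so it has the partial sum $2$ or $4$. If $\mu$ had four or more parts, it would be $(1^2,4^2)$ or $(2^3,4)$ and would have both. So $\mu$ is a pair. Now $(1,9)\in\K$, while $(4,6)$ and $(5^2)$ are adjacent to $(1,2,7)\in\K$. There remains $\mu=(2,8)$, which forces $\lambda=(3^2,4)$ or $\lambda=(1,3,6)$. Neither gives an edge. The types $(2,8)$ and $(3^2,4)$ belong to $S_2\wr S_5$. The types $(2,8)$ and $(1,3,6)$ belong to $\PGaL_2(9)$, as shown by the maps $t\mapsto\omega t^{-3}$ and $t\mapsto t^3+1$ of $\mathbf F_9\cup\{\infty\}$, where $\omega$ generates $\mathbf F_9^\times$.

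\textit{Degree $12$.} The partition $\lambda$ refines one of $(1,4,7)$, $(2,3,7)$, $(3,4,5)$, $(1,5,6)$, $(2,5^2)$. The first three are good, and are then adjacent to $\mu$. In the other two cases, $\Sigma(\mu)$ avoids $\{1,5,6\}$ or $\{2,5\}$. The only even partition with four or more parts and this property is $(3^4)$. So $\mu$ is a pair or $(3^4)$, and has at most one partial sum below $5$. It is therefore adjacent to $(1,4,7)$ or $(2,3,7)$.
\end{proof}

\subsection{Alternating groups of odd degree}

\begin{theorem}
\label{odd}
Theorem \ref{main} holds for $A_n$ when $n\geq 7$ is odd.
\end{theorem}

\begin{proof}
Let $\K$ be the set of good triples. They are even, and all are adjacent to a fixed class of $n$-cycles. The set $\K$ contains $(2,2,n-4)$. For $n\geq 11$ it also contains $(4,4,n-8)$ and the following triples, with congruences taken modulo $3$:
\[
\begin{array}{ll@{\qquad}ll}
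(3,3,n-6) & \text{if } n\not\equiv 0, & (1,3,n-4) & \text{if } n\not\equiv 1,\\[2pt]
(2,6,n-8) & \text{if } n\not\equiv 2, & (5,n-8,3) & \text{if } n\equiv 0.
\end{array}
\]
Indeed, in each case the last part is coprime to the other two, and each of the numbers $a+c$, $b+c$, $e$ of Lemma \ref{good} is even or lies strictly between $n/3$ and $n$.

By Lemma \ref{diam}, it suffices to show that $\K$ reaches every edge. Suppose that it does not reach $\{\lambda,\mu\}$, and put $A=\Sigma(\lambda)$ and $B=\Sigma(\mu)$. These sets are disjoint, and
\begin{equation}
\label{meet}
\text{if $(a,b,n-a-b)$ is good, then $\{a,b,a+b\}$ meets both $A$ and $B$.}
\end{equation}
Applying this to $(2,2,n-4)$, we may assume that $4\in A$ and $2\in B$.

One of $\lambda$ and $\mu$ has no part $1$. If $n\leq 9$, it is one of $(n)$, $(2^2,3)$, $(2^2,5)$, $(2,3,4)$, $(3^3)$. Each of these has both or neither of the partial sums $2$ and $4$, a contradiction.

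So $n\geq 11$, and $(4,4,n-8)$ gives $8\in B$. The other four triples give:
\begin{itemize}
\item[(i)] if $n\not\equiv 0$, then one of $3$ and $6$ is in $A$ and the other is in $B$;
\item[(ii)] if $n\not\equiv 1$, then $1\in B$ or $3\in B$;
\item[(iii)] if $n\not\equiv 2$, then $6\in A$;
\item[(iv)] if $n\equiv 0$, then $3\in A$ or $5\in A$.
\end{itemize}
The conclusion of (ii) also holds for $n\equiv 1$, by (iii) and (i). Thus $A$ contains neither $2$ nor both of $1$ and $3$. Since $4\in A$, it follows that $4$ is a part of $\lambda$. Adding this part to a collection of parts that cannot already use it, we obtain
\begin{equation}
\label{shift}
3\in A\Rightarrow 7\in A,\qquad 6\in A\Rightarrow 10\in A,\qquad (5\in A,\ 1\notin A)\Rightarrow 9\in A.
\end{equation}

Suppose first that $3\in B$. Then $6\in A$ by (i) or (iii), so $10\in A$. Moreover, $\mu$ has a part $2$ or at least three parts $1$. Otherwise $2,3\in B$ would force parts $1$ and $3$, giving $4\in B$. Now take a collection of parts of $\mu$ with sum $8$. We can add or remove a part $2$, or else add or remove two parts $1$. Hence $6\in B$ or $10\in B$, a contradiction.

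Suppose now that $3\notin B$. Then $1\in B$, so $\mu$ has no part $2$, and therefore has at least two parts $1$. Consequently every element of $B$ is one of three consecutive integers in $B\cup\{0,n\}$. If $n\not\equiv 0$, then (i) and \eqref{shift} give $6\in B$ and $4,7\in A$, which is impossible. If $n\equiv 0$, then (iii), (iv) and \eqref{shift} show that $A$ contains $6$, $10$, and one of $7$ and $9$. This too is impossible, because $8\in B$.
\end{proof}

Theorems \ref{easy}, \ref{even} and \ref{odd}, with Lemmas \ref{A5A6} and \ref{small}, cover every group in Theorem \ref{main}, and so complete its proof.

\section{Some comments on the diameter}

In every case we have shown that \textit{one} end of each edge is adjacent to a class with at most three cycles. Garzoni conjectures that \textit{every} vertex of $\Xi(G)$ is adjacent to a class with a bounded number of cycles, and proves that this would lower the bound to $4$ for large $n$ \cite[Section 4]{Gar}. Our argument gives no control over which end is reached, and it does not settle that conjecture.

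\begin{thebibliography}{GMPS16}

\bibitem[BGK08]{BGK}
T. Breuer, R. M. Guralnick and W. M. Kantor, \textit{Probabilistic generation of finite simple groups, II}, J. Algebra \textbf{320} (2008), 443--494.

\bibitem[BP11]{BP}
D. Bubboloni and C. E. Praeger, \textit{Normal coverings of finite symmetric and alternating groups}, J. Combin. Theory Ser. A \textbf{118} (2011), 2000--2024.

\bibitem[Dix92]{Dix}
J. D. Dixon, \textit{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

\bibitem[Gar20a]{Gar}
D. Garzoni, \textit{The invariably generating graph of the alternating and symmetric groups}, J. Group Theory \textbf{23} (2020), 1081--1102; arXiv:1706.08423.

\bibitem[Gar20b]{Gar2}
D. Garzoni, \textit{Connected components in the invariably generating graph of a finite group}, arXiv:2009.14536.

\bibitem[GM12]{GM}
R. Guralnick and G. Malle, \textit{Simple groups admit Beauville structures}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 694--721.

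\bibitem[GMPS16]{GMPS}
S. Guest, J. Morris, C. E. Praeger and P. Spiga, \textit{Finite primitive permutation groups containing a permutation having at most four cycles}, J. Algebra \textbf{454} (2016), 233--251.

\bibitem[Jon14]{Jon}
G. A. Jones, \textit{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165.

\bibitem[Jor71]{Jor}
C. Jordan, \textit{Th\'eor\`emes sur les groupes primitifs}, J. Math. Pures Appl. (2) \textbf{16} (1871), 383--408.

\bibitem[KLS11]{KLS}
W. M. Kantor, A. Lubotzky and A. Shalev, \textit{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.

\bibitem[LT76]{LT}
R. Levingston and D. E. Taylor, \textit{The theorem of Marggraff on primitive permutation groups which contain a cycle}, Bull. Austral. Math. Soc. \textbf{15} (1976), 125--128.

\bibitem[Sim70]{Sim}
C. C. Sims, \textit{Computational methods in the study of permutation groups}, in: Computational Problems in Abstract Algebra (Proc. Conf., Oxford, 1967), Pergamon, Oxford, 1970, 169--183.

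\bibitem[Wie64]{Wie}
H. Wielandt, \textit{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
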